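\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\df}{def}

\title{On the Undecidability of Stability for Matching Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a matching queue, items of finitely many classes arrive according to independent Poisson processes and leave in compatible groups. A policy is greedy if it forms a group whenever it can. When the groups are pairs, a stable greedy policy exists exactly when the arrival rates satisfy the linear inequalities known as \textsc{Ncond}. Moyal and Perry asked for an analogue of \textsc{Ncond} on hypergraphs. We prove that no computable analogue exists. Specifically, we construct a single hypergraph, with hyperedges of size at most four, on which no algorithm can distinguish the rational arrival rates for which \emph{every} greedy policy is stable from those for which \emph{every} greedy policy is transient. On this hypergraph it is therefore undecidable whether a stable greedy policy exists, and the stability regions of first-come-first-matched, match-the-longest and each priority policy are undecidable. The proof uses fluid limits to show that the obligation to match forces the queues to iterate a prescribed piecewise linear map, whatever the policy does.
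\end{abstract}

\section{Introduction}

We consider a queueing system in which items of several classes arrive one at a time and depart in groups. The groups that may be formed are the hyperedges of a hypergraph on the set of classes. An arriving item that completes a hyperedge must be matched at once; otherwise it waits. If it completes several hyperedges, a \emph{matching policy} selects one. Policies of this kind are called \emph{greedy}. Our question is for which arrival rates such a system can be stable.

\paragraph{Matching models in the literature.}
For a connected graph, the answer is the condition \textsc{Ncond} of Mairesse and Moyal \cite{MM}: each independent set must have a smaller total arrival rate than its neighborhood. This condition is necessary for every policy and can be checked in polynomial time. It is sufficient for match-the-longest \cite{MM} and for first-come-first-matched \cite{MBM}. Moyal and Perry \cite{MP} showed that, on a large class of graphs, it is not sufficient for some priority policies. They ended their paper with the problem of finding its analogue for hypergraphs, which describe, for example, assemble-to-order systems \cite{GW}.

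Rahme and Moyal \cite{RM} took up this problem for greedy policies. They obtained several necessary conditions, and the exact region for complete $3$-uniform hypergraphs. The variant in which the controller may \emph{postpone} a match was recently solved by Mathieu \cite{Ma} and by Nguyen and Bu\v{s}i\'c \cite{NB}. In that variant, a stable policy exists if and only if the rate vector lies in the interior of the cone spanned by the indicator vectors of the hyperedges \cite[Theorem 3.1]{Ma}. Mathieu also gave a hypergraph on which all greedy policies fail at some rates in this cone. Hence the greedy region is a different set, and no general description of it was known.

We show that it has no effective description. Theorem \ref{thm:main} gives one hypergraph on which a Turing machine computation, encoded in the arrival rates, determines whether all greedy policies are stable or all are transient. The rates that we use always lie inside the cone above, so the undecidability is caused entirely by the obligation to match.

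\paragraph{Undecidability and stochastic networks.}
Gamarnik \cite{Ga} proved that stability is undecidable for constrained random walks in the orthant and for queues under generalized priority rules. Gamarnik and Katz \cite{GK} treated multiclass networks with static priorities and deterministic interarrival and service times. Recently, Baeumer and Kresin \cite{BK} proved undecidability for Hawkes processes with inhibition, the dimension being part of the input. In these works the reduction prescribes the transition law. Here it prescribes only the rates of independent Poisson streams on a fixed hypergraph. The policy is arbitrary, and may try to disrupt the computation in either direction.

Several of our tools are known. The passage from fluid limits to positive recurrence is due to Rybko and Stolyar \cite{RS}, Dai \cite{Dai} and Stolyar \cite{St}. The alternate filling and emptying of groups of queues is also the mechanism of the example in \cite{RS}. Computing weighted sums by means of event times is familiar from spiking neural networks \cite{Maass}. The appendix adapts the recursive construction of Hooper \cite{Ho}, which was applied to global stability in \cite{BBKT}, and the stack encoding of \cite{SS}. These two ingredients are also used in \cite{BK}, as are a limit-set argument like the one in our appendix and the idea of letting the scale grow so as to outrun the noise. Our main contribution is Theorem \ref{thm:sim}, an exact simulation that holds under all greedy policies at once.

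\paragraph{Organization of the paper.}
Section \ref{sec:model} defines the model and Section \ref{sec:main} states the results. The hypergraph is built in Section \ref{sec:H}, and its fluid limits are analyzed in Section \ref{sec:fluid}. Section \ref{sec:proof} proves the main result. The probabilistic estimates behind the fluid limits are proved in Section \ref{sec:rules}. Section \ref{sec:summary} lists open problems, and Appendix \ref{app} contains the construction from computability theory.

\section{The Model}\label{sec:model}

\subsection{Basic terms and notation}

For a vector $x$, we write $|x|$ for its $1$-norm, $\|x\|$ for its maximum norm and $x^+$ for its componentwise positive part. The letter $C$ denotes finite constants that may change from line to line. They never depend on the policy or on the initial state.

A \emph{hypergraph} $H=(\cV,\cE)$ consists of a finite set $\cV$ of classes and a collection $\cE$ of subsets of $\cV$ of size at least two, the hyperedges. It is \emph{simple} if no hyperedge contains another. Given $x\in\Z_+^{\cV}$, a class $v$ is \emph{present} if $x_v>0$, and \emph{absent} otherwise. A set of classes is \emph{available} if all its elements are present. In particular, the empty set is always available.

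\subsection{Matching queues on hypergraphs}

Items of class $v$ arrive according to a Poisson process of rate $\lambda_v>0$, independently over $v$. We write $\bar\lambda=|\lambda|$, and let $Q_v(t)$ be the number of waiting class-$v$ items at time $t$. The states are the vectors in which no hyperedge is available. If an item of class $v$ arrives and $e\setminus\{v\}$ is available for some hyperedge $e\ni v$, then one such $e$ must be selected, and one item of each class in $e$ departs. Otherwise the item waits.

A \emph{greedy policy} is any rule for this selection that does not use future arrivals. It may be randomized and may depend on $\lambda$ and on the entire past. This includes first-come-first-matched, and the admissible policies of \cite{MP}, which depend only on the current value of $Q$. Given the past up to a stopping time, the continuation of a greedy policy is again a greedy policy.

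\begin{definition}
The vector $\lambda$ is \emph{universally stable} if there is $C<\infty$ such that, under every greedy policy and from every state $x$, the mean time to reach the empty state is at most $C|x|$. It is \emph{universally unstable} if there is $c>0$ such that, under every greedy policy and from the empty state,
\[
\mathbb P\Big(\liminf_{t\to\infty}|Q(t)|/t\ge c\Big)\ge c .
\]
\end{definition}

For the usual Markov descriptions of the policies just mentioned, the first property implies positive recurrence and the second implies transience.

\section{The Main Result}\label{sec:main}

\subsection{Undecidability}

Fix a Turing machine $U$ that accepts, rejects or runs forever on each binary word, as follows. A word beginning with $0$ is accepted if it ends with $1$, and rejected otherwise. On a word $1v$, the machine runs the program with code $v$ on the input $v$, accepts if the output is $0$ and rejects if it is $1$. By the usual diagonal argument, no decidable set contains all the rejected words and none of the accepted ones.

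\begin{theorem}\label{thm:main}
There exist a simple hypergraph $H$, with hyperedges of size at most $4$, and a computable map $w\mapsto\lambda(w)$ from binary words to rational arrival-rate vectors on $H$, such that:
\begin{itemize}
\item[(i)] if $U$ rejects $w$, then $\lambda(w)$ is universally stable;
\item[(ii)] if $U$ accepts $w$, then $\lambda(w)$ is universally unstable;
\item[(iii)] every $\lambda(w)$ is the midpoint of two universally stable vectors.
\end{itemize}
\end{theorem}

By (iii), the vectors $\lambda(w)$ satisfy every convex necessary condition for stability, including the cone condition of \cite{Ma,NB}.

\begin{corollary}\label{cor:main}
Let $\mathcal S$ be a set of rate vectors on $H$ that contains every universally stable vector and no universally unstable one. Then membership of rational vectors in $\mathcal S$ is undecidable, and $\mathcal S$ is neither convex nor semialgebraic. This applies to the stability region of any given greedy policy, and to the union and the intersection of these regions over all greedy policies, or over all admissible ones.
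\end{corollary}

\subsection{A simulation theorem}

For positive integers $d$ and $K$, let $\cB(d,K)$ be the set of triples $B=(B^0,B^1,B^2)$ of $d\times d$ matrices with entries in $[-K,K]$. Put
\[
F_B(y)=\Big(B^2\big(B^1(B^0y)^+\big)^+\Big)^+,\qquad y\in\R_+^d .
\]
This map is continuous and positively homogeneous. We call it \emph{vanishing} if all its orbits tend to $0$. We call it \emph{regenerating} if there are a point $y^*\ne0$, a neighborhood $\cN$ of $y^*$ in $\R_+^d$ and an integer $P\ge1$ such that
\begin{equation}\label{eq:regen}
F_B^P(\cN)\subset\{\alpha y^*:\alpha>1\}.
\end{equation}

\begin{theorem}\label{thm:sim}
For all $d$ and $K$ there exist a simple hypergraph $H$, with hyperedges of size at most $4$, and an affine map $B\mapsto\lambda(B)$ with rational coefficients from $\cB(d,K)$ to the rate vectors on $H$, with the following property. If $F_B$ is vanishing, then $\lambda(B)$ is universally stable. If $F_B$ is regenerating, then $\lambda(B)$ is universally unstable.
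\end{theorem}

The matrices are supplied by the next result, which is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:relu}
There are $d$, $K$ and a computable map $w\mapsto B(w)\in\cB(d,K)$, with rational values, such that $F_{B(w)}$ is vanishing if $U$ rejects $w$ and regenerating if $U$ accepts $w$. Among words of a given length, $B(w)$ is an affine function of a number $\langle w\rangle$ that is strictly increasing in the lexicographic order.
\end{proposition}

\subsection{Strategy of the proof of Theorem \ref{thm:sim}}

The hypergraph has three layers, arranged in a cycle. On the fluid scale, one layer empties while the next one fills and the third stays empty. The differences between the times at which certain queues empty encode a vector $y\in\R_+^d$, and passing from layer $k$ to layer $k+1$ replaces $y$ by $(B^ky)^+$.

The policy has choices to make at a positive rate, so it can perturb the fluid dynamics. Since the computation may be arbitrarily long, no perturbation of $y$ can be tolerated. We therefore use two devices. A \emph{gate} stops a flow exactly as long as a given queue is positive. An \emph{inverter} lets a positive queue empty another one, even one with a much larger arrival rate, but is only approximate. Inverters act only on queues whose exact lengths are irrelevant. The flows that determine $y$ are either stopped by a gate or fixed by conservation of items.

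\section{The Hypergraph}\label{sec:H}

Fix $d$ and $K$. The numerical parameters used below are specified in Section \ref{sec:rates}.

\subsection{Families and gates}

A \emph{family} $g$ of rate $\gamma$ is a set of $N\ge6$ classes, each with arrival rate $\gamma/N$. Its items are called \emph{tokens}. We write $j\cdot g+S$ for the collection of all sets formed by $j$ distinct classes of $g$ together with the set $S$.

A \emph{gate} consists of a new family $g$ and two lists of sets of other classes, its \emph{first choices} and its \emph{second choices}. Its hyperedges are
\[
1\cdot g+S\ \ (S\text{ a first choice}),\qquad 2\cdot g+S\ \ (S\text{ a second choice}),\qquad 3\cdot g .
\]
The hyperedges $3\cdot g$ are omitted when the second choice is the empty set. The classes of a gate belong to no other hyperedge. The following observation is the source of all our exact identities:
\begin{equation}\label{eq:closed}
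\parbox{0.85\textwidth}{While a first choice is available, no token of $g$ is waiting, and every arriving token of $g$ is matched with a first choice.}
\end{equation}
We write $[\Gamma\mid S]_\gamma$ for the gate of rate $\gamma$ whose first choices are the singletons $\{c\}$, $c\in\Gamma$, and whose only second choice is $S$. We call $S$ its \emph{target}.

\subsection{Inverters}

An \emph{inverter} $p\dashv r$, from a class $p$ to a class $r$, consists of the following new parts:
\begin{itemize}
\item pairs $\cA_0,\dots,\cA_m$ of \emph{amplifier classes}, where $m$ is even;
\item $M$ families $\omega$ of rate $1/L$, the \emph{wires}, with hyperedges $2\cdot\omega+\{r\}$ and $3\cdot\omega$;
\item a gate $[p\mid\cA_0]_\sigma$, the \emph{sensor};
\item for each $a\in\cA_i$ with $i<m$, a gate $g(a)$ of rate $\gamma_i$, whose only first choice is $\{a\}\cup\cA_{i+1}$ and whose only second choice is the empty set;
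\item for each $a\in\cA_m$, a gate $g(a)$ of rate $\gamma_m$, whose only first choice is $\{a\}$ and whose second choices are all the singletons contained in the wires of this inverter.
\end{itemize}
Informally, while $p$ is present, the wires drain $r$ quickly. When $p$ is often absent, the sensor removes items from $\cA_0$. This disturbance is doubled at each level, and the last two gates then remove the wire tokens before they can form pairs.

\subsection{The three layers}

Layers are indexed by $k\in\Z/3\Z$, and here $i,j$ range over $\{0,\dots,d\}$. Layer $k$ consists of the \emph{controls} $c^k$ and $e^k_i$, the \emph{witness} $q^k$, the \emph{registers} $b^k_j$, and the \emph{meters} $\mu^k_j$ and $\nu^k_{ji}$. Controls, witnesses and registers are called \emph{active}. Amplifier classes and classes of families are called \emph{auxiliary}. For all $i,j,k$ we add the gates
\begin{align*}
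&\text{(G1)}\quad [c^k\mid q^k]_1, &&\text{(G2)}\quad [c^k\mid b^k_j,\mu^{k+1}_j]_1,\\
&\text{(G3)}\quad [c^k,c^{k+1}\mid b^k_j]_1, &&\text{(G4)}\quad [e^k_i,c^{k+1}\mid b^k_j,\nu^k_{ji}]_1,\\
&\text{(G5)}\quad [c^k\mid v]_\varphi\ \text{ for each meter $v$ of layer $k$},
\end{align*}
which we call the gates of layer $k$. We add an inverter from each active class of layer $k+1$ to each control of layer $k$. Finally, we add an inverter from each class in $\{b^k_0,b^k_i\}$ to $e^{k+1}_i$.

This defines $H$. By inspection, it is simple and its hyperedges have size $2$, $3$ or $4$.

\subsection{Arrival rates}\label{sec:rates}

Let $\Theta=dK+1$ and $R=(d+1)\Theta$. For $B\in\cB(d,K)$ define weights by
\[
\theta^k_{0i}=\Theta\quad(i\ge0),\qquad
\theta^k_{ji}=\Theta-B^k_{ji}\quad(i,j\ge1),\qquad
\theta^k_{j0}=\Theta+\sum_{i\ge1}B^k_{ji}\quad(j\ge1).
\]
They are positive, and $\sum_{i=0}^d\theta^k_{ji}=R$ for all $j$ and $k$. Let $n_*$ be the total number of gates (G1)--(G5) and inverters, and put
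\begin{gather*}
\Lambda=1+2n_*,\qquad A=1000\Lambda,\qquad \varphi=\frac1{6(1+2\Lambda)^2},\qquad \kappa=\varphi^4,\\
\lambda_q=\frac{\varphi}{100},\qquad \rho=\frac{\kappa\lambda_q}{4(R+2)},\qquad \sigma=\frac{\rho}{4n_*}.
\end{gather*}
Controls have rate $\Lambda$ and witnesses have rate $\lambda_q$. If $n_b$ is the number of inverters issued from a register $b$, we set
\[
\lambda_b=\rho(R+\tfrac12)+n_b\sigma,\qquad
\lambda_{\mu^k_j}=\lambda_\mu:=\rho(R+\tfrac32),\qquad
\lambda_{\nu^{k+1}_{ji}}=\rho\,\theta^k_{ji}.
\]
For the inverters, fix an even $m\ge2$ with
\begin{equation}\label{eq:m}
2^m\varphi\sigma^3\rho\ge4(A+1).
\end{equation}
Let $\gamma_i=2^{(2m+11)(i+1)}$. Let $\eta_i=1$ for even $i$ and $\eta_i=1+2^i$ for odd $i$. The classes in $\cA_0$ have rate $\gamma_0-\eta_0$, and those in $\cA_i$, $i\ge1$, have rate $(\gamma_i-\eta_i)+2(\gamma_{i-1}-\eta_{i-1})$. Lastly, $M=AL$, so the wires of an inverter have total rate $A$.

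The integers $L$ and $N$ are chosen in Section \ref{sec:rules}. Note that $\lambda(B)$ is affine in $B$, and that $\bar\lambda$ does not depend on $B$, $L$ or $N$.

\section{Fluid Dynamics}\label{sec:fluid}

\subsection{Fluid limits}

For a gate $g$, let $f_g(t)$ be the number of its second-choice matches up to time $t$. For a set $\Gamma$ of classes, let $I_\Gamma(t)$ be the time in $[0,t]$ during which all classes of $\Gamma$ are absent.

In Section \ref{sec:rules} we single out the \emph{typical} sample paths, on which certain martingales are small. Consider a sequence of typical paths, under arbitrary greedy policies, with $|Q(0)|=n\to\infty$. A \emph{fluid limit} is a locally uniform limit $x(t)$ of $Q(nt)/n$ along such a sequence, together with the limits of the match counts and absence times under the same scaling. We keep the notation $f_g$ and $I_\Gamma$ for these limits.

A class $v$ is \emph{positive} at time $t$ if $x_v(t)>0$. A control $r$ is \emph{inhibited} if some inverter $p\dashv r$ has $p$ positive. It is \emph{silent} on an open interval if it is inhibited and $x_r=0$ throughout that interval.

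\begin{theorem}\label{thm:rules}
One can choose $L$ and $N$ so that the following holds for all $B\in\cB(d,K)$. Under every greedy policy, a path with $|Q(0)|=n$ is typical with probability at least $1-Cn^{-1/4}$. Every sequence of typical paths with $n\to\infty$ has a subsequence that converges to a fluid limit, and fluid limits are uniformly Lipschitz. For each fluid limit there is a time
\[
t_*\le C\sum_{v\ \mathrm{auxiliary}}x_v(0)
\]
after which $x_v=0$ for all auxiliary $v$, and the following hold almost everywhere.
\begin{itemize}
\item[(F1)] Let $g=[\Gamma\mid S]_\gamma$ be a sensor or one of (G1)--(G5). Its first-choice matches occur at rate at most $\gamma$, and $\dot f_g\le\gamma\dot I_\Gamma$. If a class of $\Gamma$ is positive, then the former rate equals $\gamma$ and $\dot f_g=0$. If all classes of $S$ are positive, then $\dot f_g\ge\varphi\gamma^3\dot I_\Gamma$.
\item[(F2)] If a control $r$ is inhibited and positive, then $\dot x_r\le-A/20$. If it is silent, then $\dot I_r\ge3/4$.
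\item[(F3)] If $c^k$ is silent and $p$ is a positive register or witness of layer $k$, then $\dot x_p\le-\rho/4$.
\item[(F4)] Suppose that, on an open interval, either $p$ is a silent control, or $p$ is a register or witness of layer $k$, $x_p=0$ and $c^k$ is silent. Then on that interval the wires of each inverter $p\dashv r$ remove items of $r$ at rate at most $1$.
\end{itemize}
\end{theorem}

The proof is given in Section \ref{sec:rules}. By a diagonal argument, the set of fluid limits is compact for locally uniform convergence. We say that $[\Gamma\mid S]_\gamma$ is \emph{closed} when a class of $\Gamma$ is positive. Two consequences of the theorem will be used repeatedly.
\begin{itemize}
\item[(F5)] If $g=[\Gamma\mid S]_1$, all classes of $\Gamma$ are silent and all classes of $S$ are positive, then $\dot f_g\ge\varphi/2$. Indeed, $\dot I_\Gamma\ge1/2$ by (F2).
\item[(F6)] If (F4) applies to all inverters into a control $r$, then $\dot x_r\ge\Lambda-2n_*=1$.
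\end{itemize}

\subsection{The cycle of the layers}

Define the \emph{defect} of a vector $x$ by
\[
\df(x)=\sum_{v\ \mathrm{auxiliary}}x_v+\sum_k\ \sum_{v\ \text{meter of layer }k}(x_v-\kappa x_{q^k})^+ .
\]

\begin{lemma}\label{lem:defect}
For every fluid limit there is $t_0\in[t_*,C\df(x(0))]$ such that $\df(x(t))=0$ for all $t\ge t_0$.
\end{lemma}

\begin{proof}
By the Lipschitz property, $\df(x(t_*))\le C\df(x(0))$. The witness $q^k$ loses items only to (G1) and to sensors, so after $t_*$ we have $\dot x_{q^k}\ge\lambda_q/2-\dot I_{c^k}$. For a positive meter $v$ of layer $k$, (G5) gives $\dot x_v\le\lambda_v-\kappa\dot I_{c^k}$. Since $\lambda_v\le\kappa\lambda_q/4$, the function $x_v-\kappa x_{q^k}$ decreases at rate at least $\kappa\lambda_q/4$ while it is positive.
\end{proof}

In the rest of this section all times are at least $t_0$. Let $V_k$ be the sum of $x_v$ over the active classes of layer $k$. If $V_k=0$, then the meters of layer $k$ vanish too.

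\begin{lemma}\label{lem:drain}
If $V_{k+1}>0$ on $(s,t)$, then $V_k=0$ on $[s+CV_k(s),t]$.
\end{lemma}

\begin{proof}
The controls of layer $k$ are inhibited. By (F2) they vanish within time $20V_k(s)/A$, and they are silent from then until $t$. Meanwhile the other classes grow at a bounded rate. Now apply (F3).
\end{proof}

Given $k$ and a vector $x$, put
\[
z_j=x_{b^k_j}/\rho,\qquad \underline z=\min_jz_j,\qquad \tau=\max_jz_j,\qquad y=\big((z_i-z_0)^+\big)_{1\le i\le d}.
\]
We say that $x$ is \emph{$k$-ready} if $\df(x)=0$, $V_{k-1}=V_{k+1}=0$, and
\begin{equation}\label{eq:ready}
x_p<3\lambda_p\,\underline z\quad\text{for every control or witness $p$ of layer $k$}.
\end{equation}
Such a vector satisfies $\underline z>0$, $\|y\|\le\tau$ and $\rho\tau\le|x|\le C\tau$.

\begin{lemma}\label{lem:epoch}
Suppose that $V_{k-1}(s)=0<V_k(s)$, and let $s'$ be the first zero of $V_k$ after $s$. Then $s'<\infty$, and on $(s,s']$ we have $V_{k-1}=0$ and $x_{c^{k+1}}>0$.

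If moreover $V_{k+1}(s)=0$, then the registers of layer $k+1$ are positive on $(s,s']$, and $x(s')$ is $(k+1)$-ready. In addition, $x(s')$ satisfies
\begin{equation}\label{eq:tight}
\tau\le(2R+1)\underline z\qquad\text{and}\qquad x_p\le2\lambda_p\,\underline z\ \text{ for every control or witness $p$}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:drain}, $V_{k-1}=0$ up to $s'$, so the controls of layer $k-1$ are silent on $(s,s')$. All inverters into $c^{k+1}$ come from layer $k+2=k-1$. Hence $c^{k+1}$ grows at rate at least $1$, by (F6). Thus $V_{k+1}>0$, and $s'<\infty$ by Lemma \ref{lem:drain}.

Now let $V_{k+1}(s)=0$. The gates (G2) and (G3) of layer $k+1$ are closed on $(s,s')$. Each removal of an item of $b^{k+1}_j$ by (G4) uses an item of one of the meters $\nu^{k+1}_{ji}$. These start from $0$ and have total rate $\rho R$. Therefore $x_{b^{k+1}_j}(t)\ge\rho(t-s)/2$ on $[s,s']$. Each sensor of this register then takes items at rate exactly $\sigma$, so also $x_{b^{k+1}_j}(t)\le\rho(R+\frac12)(t-s)$. Finally, $x_p(s')\le\lambda_p(s'-s)$ for every class $p$ of layer $k+1$. This gives \eqref{eq:tight} and readiness.
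\end{proof}

\subsection{One step of the computation}

\begin{proposition}\label{prop:step}
Let $x(s)$ be $k$-ready, with associated quantities $\tau$ and $y$. Then $s+\tau$ is the first zero of $V_k$ after $s$. The vector $x(s+\tau)$ is $(k+1)$-ready and satisfies \eqref{eq:tight}, and its associated quantities obey
\begin{equation}\label{eq:step}
y'=(B^ky)^+,\qquad \tau'\le\tau/2+R\|y\| .
\end{equation}
\end{proposition}

\begin{proof}
Shift time so that $s=0$. Let $s'$ be as in Lemma \ref{lem:epoch}, and work on $[0,s']$.

\emph{Layer $k$ empties.} Since $c^{k+1}$ is positive, the gates (G3) and (G4) of layer $k$ and (G5) of layer $k+1$ are closed. Write $b=b^k_j$ and $\mu=\mu^{k+1}_j$. These two classes lose items only to (G2), which takes one of each, and to the sensors of $b$. Hence $x_b-x_\mu$ starts at $\rho z_j$ and has derivative at least $-\rho$, with equality while $b$ is positive. It follows that $s'\ge z_j$, that $b$ is positive on $[0,z_j)$, and that
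\begin{equation}\label{eq:bmu}
x_b(t)-x_\mu(t)=\rho(z_j-t),\qquad0\le t\le z_j .
\end{equation}

By \eqref{eq:ready} and (F2), the controls of layer $k$ are silent after time $t_1=0.06\,\underline z$. At that time $x_\mu\le\lambda_\mu t_1$. By (F5), $x_\mu$ then decreases at rate at least $\varphi/2-\lambda_\mu\ge\lambda_\mu$ while $\mu$ and $b$ are positive. So $x_\mu=0$ on $[2t_1,z_j]$. By \eqref{eq:bmu}, $x_b$ reaches $0$ exactly at time $z_j$, and by (F3) it stays there. Similarly $x_{q^k}(t_1)\le3.06\,\lambda_q\underline z$, and $x_{q^k}$ then decreases at rate at least $49\lambda_q$, so it vanishes before time $\underline z$. We conclude that $s'=\tau$.

\emph{Layer $k+1$ fills.} Put $y_0=0$ and $s_i=\max(z_0,z_i)=z_0+y_i$. The control $e^{k+1}_i$ starts at $0$ and is inhibited on $(0,s_i)$, so it is silent there. On $(s_i,\tau)$, (F4) applies to all inverters into it, so it is positive. The control $c^{k+2}$ is silent on $(0,\tau)$.

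Consider the gate (G4) with target $\{b^{k+1}_j,\nu^{k+1}_{ji}\}$. No other gate takes items of $\nu^{k+1}_{ji}$, because (G5) is closed. The register is positive by Lemma \ref{lem:epoch}, so (F5) keeps the meter at $0$ on $[0,s_i]$. After $s_i$ the gate is closed. Its total flow is therefore exactly $\rho\theta^k_{ji}s_i$. Using $\tau=z_0+\|y\|$, we obtain
\[
z'_j=(R+\tfrac12)\tau-\sum_{i=0}^d\theta^k_{ji}s_i=\frac\tau2+R\|y\|-\sum_{i=1}^d\theta^k_{ji}y_i .
\]
Hence $z'_j-z'_0=(B^ky)_j$ for $j\ge1$, and \eqref{eq:step} follows.
\end{proof}

\section{Proof of the Main Result}\label{sec:proof}

Theorem \ref{thm:sim} is proved in the next two subsections.

\subsection{The vanishing case}

We first check that the policy cannot prevent a small state from being emptied. Since $\cE$ is invariant under permutations of the classes of a family, we have:
\begin{equation}\label{eq:all}
\parbox{0.85\textwidth}{A match triggered by an arriving token takes one item from every class of its family that is present.}
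\end{equation}
Otherwise, replacing the arriving class by an unused present class would give a hyperedge that was already available. Note also that at most two classes of a family are ever present together.

\begin{lemma}\label{lem:empty}
For each $n$ there is $\pi>0$ such that, under every greedy policy and from every state with $|x|\le n$, the system empties within one time unit with probability at least $\pi$.
\end{lemma}

\begin{proof}
It suffices to give an adaptively chosen sequence of arrivals, of length bounded in terms of $n$, that empties the system. To remove an item of a class $v$, choose a hyperedge $e\ni v$ and keep sending items to absent classes of $e$. Since $H$ is simple, every match that does not involve $v$ uses up an item of a class outside $e$. So an item of $v$ is removed after boundedly many steps.

Each class of a layer or of $\cA_m$ lies in a hyperedge whose other classes belong to families. Each class of $\cA_i$, $i<m$, lies in one whose other classes belong to a family or to $\cA_{i+1}$. We can thus empty the layers, and then the pairs $\cA_i$ in increasing order, so that only tokens remain. Now send tokens to absent classes of a nonempty family until a match occurs, which takes at most two arrivals. By \eqref{eq:all}, the total number of items has decreased. Repeat until the system is empty.
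\end{proof}

Suppose that $F_B$ is vanishing. We claim that every fluid limit satisfies
\begin{equation}\label{eq:inf}
\inf_{t\ge0}|x(t)|=0 .
\end{equation}
By Lemma \ref{lem:drain}, the three $V_k$ cannot all stay positive after $t_0$. If they vanish simultaneously, then $x=0$ at that time. Otherwise, $V_{k-1}=0<V_k$ at some time and for some $k$. Two applications of Lemma \ref{lem:epoch} lead to a ready vector, and from then on Proposition \ref{prop:step} applies forever. At the successive $0$-ready vectors, $y$ follows an orbit of $F_B$. Hence $y\to0$, and $\tau\to0$ by \eqref{eq:step}. This proves \eqref{eq:inf}.

Consequently, there is $T$ such that every typical path with $|Q(0)|=n\ge T$ visits $\{|Q|\le n/2\}$ by time $Tn$. Indeed, counterexamples for $T\to\infty$ would yield a fluid limit with $|x|\ge1/2$ at all times. Let $\zeta$ be the minimum of $Tn$ and the time of this visit. By Theorem \ref{thm:rules} and the Cauchy--Schwarz inequality,
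\[
\mathbb E|Q(\zeta)|\le n/2+Cn^{7/8}\le3n/4
\]
for all $n$ above some threshold $n_0$. Iterating, the mean time to reach $\{|Q|\le n_0\}$ is at most $Tn\sum_{j\ge0}(3/4)^j=4Tn$. From that set, Lemma \ref{lem:empty} empties the system within one time unit with probability at least $\pi$. After each such trial, the mean time needed to return to the set is bounded. Thus $\lambda(B)$ is universally stable.

\subsection{The regenerating case}

Assume \eqref{eq:regen}, and write $F_B^P(y^*)=\alpha_*y^*$ with $\alpha_*>1$. Start from a $0$-ready vector whose $y$ is a positive multiple of $y^*$. Let $y^{(j)}$ and $\tau^{(j)}$ be the quantities after $j$ applications of Proposition \ref{prop:step}. Then $y^{(j+3P)}=\alpha_*y^{(j)}$. So there is a constant $C_1$, depending only on $B$, $y^*$ and $P$, such that $\|y^{(i)}\|\le C_1\|y^{(j)}\|$ whenever $i\le j$ and $3P$ divides $j$. For such $j$, \eqref{eq:step} gives
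\begin{equation}\label{eq:tau}
\tau^{(j)}\le2^{-j}\tau^{(0)}+2RC_1\|y^{(j)}\|\le C_2\|y^{(j)}\|\quad\text{when $j$ is large},\qquad C_2:=2RC_1+2 .
\end{equation}

Let $\cK$ be the set of $0$-ready vectors with $|x|=1$ that satisfy \eqref{eq:tight}, $y\in\R_+y^*$ and $\tau\le C_2\|y\|$. This set is compact, because $\underline z$ is bounded away from $0$ on it. It contains a vector $x^*$ supported on the registers of layer $0$: take $z_0=\|y^*\|$ and $z_i=z_0+y^*_i$, and normalize.

\begin{lemma}\label{lem:robust}
There is $\delta>0$ such that every fluid limit with $\dist(x(0),\cK)\le\delta$ reaches the set $\{\alpha x:\alpha>2,\ x\in\cK\}$ before it visits $0$.
\end{lemma}

\begin{proof}
Otherwise, by compactness, there are counterexamples $x^n$ that converge to a fluid limit $x$ with $x(0)\in\cK$. Since $\df(x(0))=0$, Proposition \ref{prop:step} applies to $x$ at time $0$. So $V_0>0$ on $[0,\tau)$, and $x(\tau)$ is $1$-ready.

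For $x^n$, the time $t_0^n$ of Lemma \ref{lem:defect} tends to $0$, and hence $V_2^n(t^n_0)\to0$. Let $s_n$ be the first zero of $V_0^n$. Uniform convergence gives $\liminf s_n\ge\tau$. Since $V_1(\tau)>0$ and $V^n_0(\tau)\to0$, Lemma \ref{lem:drain} gives $\limsup s_n\le\tau$. The same lemma shows that $V^n_2(s_n)=0$ for large $n$. Now $x^n(s_n)\to x(\tau)$, and the inequalities \eqref{eq:ready} are strict. So $x^n(s_n)$ is $1$-ready for large $n$.

From time $s_n$ on, Proposition \ref{prop:step} applies to $x^n$, which therefore never vanishes. After $3P-1$ steps, its vector $y$ converges, as $n\to\infty$, to a positive multiple of $y^*$. By \eqref{eq:regen} and homogeneity, for large $n$ it \emph{equals} a positive multiple of $y^*$ after $3P$ further steps. It then grows geometrically, and by \eqref{eq:tau} the path reaches the required set. This is a contradiction.
\end{proof}

Let $\cU$ be the set of states $x\ne0$ with $\dist(x/|x|,\cK)\le\delta$. There is $T$ such that every typical path started in $\cU$, with $|Q(0)|=n\ge T$, has the following property: by time $Tn$ it visits a state of $\cU$ of size at least $2n$, and until that visit $|Q|\ge n/T$. Indeed, counterexamples for $T\to\infty$ would yield a fluid limit contradicting Lemma \ref{lem:robust}.

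Start in $\cU$ with size $n$, and apply this statement again at each such visit. Let $n_j\ge2^jn$ be the size at the beginning of stage $j\ge0$. The probability that some stage fails is at most $C\sum_j(2^jn)^{-1/4}$, which is below $1/2$ for large $n$. If no stage fails, then stage $j$ ends by time $T\sum_{i\le j}n_i\le2Tn_j$, and $|Q|\ge n_j/T$ during it. Hence $\liminf|Q(t)|/t\ge1/(2T^2)$.

Finally, $\lfloor nx^*\rfloor\in\cU$ for large $n$. No hyperedge consists of registers only. So this state is reached from the empty state, under any policy, if the first arrivals are exactly its items. Thus $\lambda(B)$ is universally unstable, and Theorem \ref{thm:sim} is proved.

\subsection{Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:main}}

Take $d$, $K$ and $B(w)$ from Proposition \ref{prop:relu}. Apply Theorem \ref{thm:sim} to $\cB(d,2K)$ and put $\lambda(w)=\lambda(B(w))$. This gives (i) and (ii). The triple $(B^0,B^1,B^2)$ is the midpoint of $(2B^0,0,B^2)$ and $(0,2B^1,B^2)$, and both of these define the zero map. This gives (iii).

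In the corollary, an algorithm for membership in $\mathcal S$ would separate the rejected words from the accepted ones. Non-convexity follows from (ii) and (iii). Lastly, consider the words of length $n+1$ that begin with $0$, in lexicographic order. The corresponding $2^n$ vectors $\lambda(w)$ lie in this order on a line, alternately inside and outside $\mathcal S$. But the intersections of a semialgebraic set with lines have a bounded number of components. \qed

\section{Proof of Theorem \ref{thm:rules}}\label{sec:rules}

In this section, counts and absence times refer to a time interval $(s,t]$ of the unscaled process, and $\Delta=t-s$.

\subsection{Estimates for gates}

Let $g$ be a gate of rate $\gamma$. Put $\Gamma_g=\Gamma$ if $g=[\Gamma\mid S]_\gamma$, and $\Gamma_g=\{a\}$ if $g=g(a)$. In both cases $\Gamma_g$ meets every first choice. Let $\lambda_g$ be the total arrival rate of $\Gamma_g$, and set
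\[
\varphi_g=\frac{\gamma^3}{6(\gamma+\lambda_g)^2}.
\]
For sensors and for (G1)--(G5) we have $\varphi_g\ge\varphi\gamma^3$. For $a\in\cA_i$ we have $\lambda_a\le3\gamma_i$, so $\varphi_{g(a)}\ge\gamma_i/96$.

Let $f'_g$ count the matches of type $3\cdot g$, and let $u_g$ be the number of arriving tokens minus the number of first-choice matches. Then $u_g-2f_g-3f'_g$ is the change in the number of waiting tokens of $g$. Let $T^1_g$ (respectively $T^2_g$) be the time during which no first (respectively second) choice is available.

A \emph{triple} consists of three consecutive arrivals to $g\cup\Gamma_g$ that belong to three distinct classes of $g$, the first of which finds all of $\Gamma_g$ absent. A token that finds all of $\Gamma_g$ absent starts a triple with conditional probability
\[
\pi_g=\frac{\gamma^2}{(\gamma+\lambda_g)^2}\Big(1-\frac1N\Big)\Big(1-\frac2N\Big)\ge\frac{3\varphi_g}\gamma .
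\]
Add to the number of completed triples the conditional completion probabilities of the at most two pending ones, and subtract $\pi_g\gamma I_{\Gamma_g}$. The result is a martingale.

A \emph{collision} is the arrival of a token whose class is present. Let $\cM$ consist of the triple martingales and of the compensated counts of the following events:
\begin{itemize}
\item arrivals to each class outside the families, to each gate, and to the union of the wires of each inverter;
\item arrivals to each gate that find no first choice available, and those that find no second choice available;
\item for each inverter, arrivals of wire tokens that find their own wire nonempty;
\item collisions.
\end{itemize}
These martingales have bounded jumps, which occur only at arrival times. Their number does not depend on $L$ or $N$.

\begin{lemma}\label{lem:gate}
Let $\lesssim$ denote inequality up to a constant multiple of the sum of $1$, the oscillations on $[s,t]$ of the martingales in $\cM$, and the number of tokens of $g$ at time $s$. Then
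\[
\varphi_gI_{\Gamma_g}\lesssim f_g+f'_g\lesssim u_g\lesssim\gamma T^1_g\qquad\text{and}\qquad f'_g\lesssim\gamma T^2_g .
\]
\end{lemma}

\begin{proof}
During a triple no first choice is available, and three classes of $g$ cannot be present at its end. So a match counted by $f_g+f'_g$ occurs during it. Each match falls within at most three triples, which gives the first inequality. The second is conservation of tokens, and the third follows from \eqref{eq:closed}. For the last, a match of type $3\cdot g$ is triggered by a token that finds two classes of $g$ present, and then no second choice is available.
\end{proof}

\subsection{Regular blocks}

Put $\ell=L^{2/3}$. We shall take $L$ large, and $N$ large in terms of $L$. The constants in the notation $O(\cdot)$ do not depend on $L$, $N$, $B$ or the policy. \emph{Block} $h$ is the interval $[hL,(h+1)L]$. Let $Y$ be the sum of $(Q_v-1)^+$ over the classes of all families. The total number of tokens exceeds $Y$ by at most twice the number of families.

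Block $h$ is \emph{regular} if $Y(hL)=0$ and the following hold.
\begin{itemize}
\item[(R1)] There is no collision in $[hL,(h+2)L]$.
\item[(R2)] On that interval, each martingale in $\cM$ has oscillation at most $\ell$.
\item[(R3)] For each inverter and each $t$ in block $h+1$, there are at least $M/6$ wires for which the content at time $hL$, plus the number of arrivals in $(hL,t]$, equals $2$ modulo $3$.
\end{itemize}
In a regular block each family holds at most two tokens, so the errors in Lemma \ref{lem:gate} are $O(\ell)$.

Collisions occur at rate at most $2\bar\lambda/N$, and only collisions increase $Y$. Suppose that $Y(hL)>0$, and pick a family with a class holding at least two tokens. If the next two arrivals to the system are in absent classes of this family, then one of them triggers a match, and $Y$ decreases by \eqref{eq:all}. Thus $Y$ has a downward jump in block $h$ with conditional probability at least some $\pi_L>0$ that does not depend on $N$. We choose $N\ge2\bar\lambda L^2/\pi_L$.

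Given the past at time $hL$ and $Y(hL)=0$, block $h$ is regular with probability tending to $1$ as $L\to\infty$, uniformly. For (R1) this follows from the choice of $N$. For (R2) it follows from Doob's inequality, since $L/\ell^2\to0$. For (R3), the wires receive independent arrivals, and a Poisson variable of mean at least $1$ has any prescribed residue modulo $3$ with probability at least $\frac13-\frac23e^{-3/2}>0.18$. Apply the law of large numbers at the points of a fixed fine grid of values of $t/L-h$, and bound the variation between grid points by the number of arrivals.

Let $\xi_h$ be the positive part of the number of arrivals in block $h$ minus $2\bar\lambda L$. Its mean is $o(L)$. Consider the three sequences
\[
\xi_h,\qquad \mathbf 1\{Y(hL)=0,\ \text{block $h$ is irregular}\},\qquad \mathbf 1\{Y\text{ jumps down in block }h\},
\]
each centered by its conditional mean given the past at time $hL$. Their partial sums over even $h$, and over odd $h$, are martingales. A path with $|Q(0)|=n$ is \emph{typical} if these martingales and those in $\cM$ stay in $[-n^{3/4},n^{3/4}]$ up to time $n^{5/4}$. By Doob's inequality this fails with probability at most $Cn^{-1/4}$. All match counts, and all changes of a queue, are bounded by numbers of arrivals. The existence and the Lipschitz property of fluid limits therefore follow from the Arzel\`a--Ascoli theorem.

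Fix a fluid limit and the paths that define it. A property holds in \emph{almost all blocks} of an open interval $J$ of fluid time if, for each $[t_1,t_2]\subset J$, the blocks in $[nt_1,nt_2]$ where it fails have total length at most $\varepsilon n(t_2-t_1)+o(n)$. Here $\varepsilon$ denotes a quantity that tends to $0$ as $L\to\infty$, uniformly over $B$ and over fluid limits. This notion is preserved by finite conjunctions and by a shift of one block. It can be checked locally in $J$.

Let $\bar Y$ be the fluid limit of $Y$. Let $\chi$ be the upper limit of $1/n$ times the total length of the blocks in $[nt_1,nt_2]$ that begin with $Y>0$. Counting the jumps of $Y$ gives
\[
\bar Y(t_2)+\frac{\pi_L}{L}\,\chi\le\bar Y(t_1)+\frac{\pi_L}{L^2}(t_2-t_1).
\]
If $\bar Y>0$ on $[t_1,t_2]$, then $\chi=t_2-t_1$. So $\bar Y$ reaches $0$ by time $C\bar Y(0)$ and stays there. Afterwards $\chi\le(t_2-t_1)/L$, and almost all blocks are regular. We consider only these later times from now on. Lemma \ref{lem:gate} then gives (F1), because a positive class is present at all nearby times when $n$ is large.

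\begin{lemma}\label{lem:account}
Let $Z$ be the total queue length of a set of classes, and $\bar Z$ its fluid limit. Let $\alpha>0$ be independent of $L$, and let $L$ be large.
\begin{itemize}
\item[(i)] Suppose that $Z((h+1)L)\le(Z(hL)-\alpha L)^++O(\ell)$ in almost all blocks of $J$. Then $\bar Z$ decreases at rate at least $\alpha/2$ wherever it is positive in $J$. If $\bar Z=0$ on $J$, then $Z(hL)=O(\ell)$ in almost all blocks of $J$.
\item[(ii)] Suppose that, in almost all blocks of $J$, $Z(t)-Z(s)\le-\alpha\Delta+O(\ell)$ whenever $Z>0$ on a subinterval $(s,t)$. Then the same conclusions hold, and in the second one $Z=O(\ell)$ throughout the block.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $C_0\ell$ bound the error, and put $X_h=(Z(hL)-C_0\ell)^+$. In non-exceptional blocks, $X_{h+1}\le(X_h-3\alpha L/4)^+$ for large $L$. In the others, $X_{h+1}\le X_h+2\bar\lambda L+\xi_h$. Summing over the blocks in $[nt_1,nt_2]$, we get
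\[
\bar Z(t_2)+\tfrac34\alpha\,\chi\le\bar Z(t_1)+\varepsilon(t_2-t_1),
\]
where $\chi$ now measures the non-exceptional blocks with $X_{h+1}>0$. Both assertions follow.

(ii) Apply the hypothesis from the last zero of $Z$ before $t$ in the block, or from $hL$ if there is none. This gives $Z(t)\le(Z(hL)-\alpha(t-hL))^++O(\ell)$ throughout the block. Now use (i).
\end{proof}

\subsection{The amplifier}

Fix an inverter $p\dashv r$. Let $f$ count the second-choice matches of its sensor, and write $u_a=u_{g(a)}$.

\begin{lemma}\label{lem:amp}
For large $L$, there is a time $t_*$ as in Theorem \ref{thm:rules} after which all auxiliary classes vanish. After $t_*$, on all subintervals of almost all blocks,
\begin{align}
u_a&=\eta_i\Delta+(-2)^if+O(\ell),\qquad a\in\cA_i,\ \ 0\le i\le m,\label{eq:gain}\\
f&\ge\varphi\sigma^3I_p-2^{-m}\Delta-O(\ell).\label{eq:sense}
\end{align}
\end{lemma}

\begin{proof}
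In a regular block, $g(a)$ makes $\gamma_i\Delta-u_a+O(\ell)$ first-choice matches. By the choice of the rates,
\begin{equation}\label{eq:bal}
Q_a(t)-Q_a(s)=u_a-\eta_i\Delta+O(\ell)+
\begin{cases}
-f,&i=0,\\
\sum_{a'\in\cA_{i-1}}(u_{a'}-\eta_{i-1}\Delta),&i\ge1.
\end{cases}
\end{equation}
Here $0\le f\le\Delta+O(\ell)$ and $u_{a'}\ge-2$. If $a$ is absent at some time in $[s,t]$, apply \eqref{eq:bal} up to the last such time. On this shorter interval the left side is at most $1$, so $u_a\le2^{m+2}\Delta+O(\ell)$ there. The value of $I_a$ is the same on both intervals. Since $\varphi_{g(a)}\ge\gamma_i/96$, Lemma \ref{lem:gate} yields
\begin{equation}\label{eq:rare}
\gamma_iI_a\le2^{m+9}\Delta+O(\ell).
\end{equation}
In particular, $\cA_0$ is unavailable for a time at most $2^{-m}\Delta+O(\ell)$. So \eqref{eq:sense} follows from Lemma \ref{lem:gate}.

We prove \eqref{eq:gain} by induction on $i$. If $i=0$, or if \eqref{eq:gain} holds at level $i-1$, then \eqref{eq:bal} becomes
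\begin{equation}\label{eq:bal2}
Q_a(t)-Q_a(s)=u_a-\eta_i\Delta-(-2)^if+O(\ell).
\end{equation}
The definition of $\eta_i$ gives $\eta_i\Delta+(-2)^if\ge\Delta-O(\ell)$. Suppose that $a$ is present on $(s,t)$. If $i=m$, then $T^1_{g(a)}=0$. If $i<m$, then $T^1_{g(a)}\le\sum_{a'\in\cA_{i+1}}I_{a'}$. In both cases, Lemma \ref{lem:gate} and \eqref{eq:rare} give $u_a\le\Delta/2+O(\ell)$.

Thus Lemma \ref{lem:account}(ii) applies to $Q_a$ with $\alpha=1/2$. The fluid queue $x_a$ decreases at rate at least $1/4$ until it vanishes, and afterwards $Q_a=O(\ell)$ in almost all blocks. Then \eqref{eq:bal2} gives \eqref{eq:gain} at level $i$. Each level grows at a bounded rate while the tokens and the earlier levels are emptying, which gives the bound on $t_*$.
\end{proof}

\subsection{Proof of (F2)}

Consider an interval on which $p$ is positive, where $p\dashv r$. Then $f=0$ by \eqref{eq:closed}. By \eqref{eq:gain}, for almost all $h$, the two gates of level $m$ together remove at most $2L+O(\ell)\le3L$ wire tokens during $[hL,(h+2)L]$. Take such an $h$ for which block $h$ is regular, and let $t$ be in block $h+1$.

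If a wire takes part in no match in $(hL,t]$ other than those of type $3\cdot\omega$, then its content at $t$ is its content at $hL$ plus its arrivals, modulo $3$. If $r$ is present at $t$, no wire has content $2$. By (R3), at least $M/6-3L$ wires must then have been matched with $r$ in $(hL,t]$. At most $(2\Lambda+1)L$ items of $r$ arrive in this interval. Since $M=AL$ and $A=1000\Lambda$,
\begin{equation}\label{eq:kill}
Q_r(t)\le\big(Q_r(hL)-AL/10\big)^+\qquad\text{for all $t$ in block $h+1$}.
\end{equation}
Lemma \ref{lem:account}(i) gives the first part of (F2). If $r$ is silent, it also gives $Q_r(hL)=O(\ell)$ for almost all $h$. Using \eqref{eq:kill} again, we find that
\begin{equation}\label{eq:absent}
\text{a silent control is absent throughout almost all blocks.}
\end{equation}
For large $L$ this implies $\dot I_r\ge3/4$.

\subsection{Proofs of (F3) and (F4)}

Let $c^k$ be silent, and consider a regular block throughout which it is absent. By \eqref{eq:absent}, almost all blocks are of this kind. We claim that, for every register or witness $p$ of layer $k$ and every subinterval,
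\begin{equation}\label{eq:key}
Q_p(t)-Q_p(s)\le-\rho\Delta/2+2I_p+O(\ell).
\end{equation}
For the witness, Lemma \ref{lem:gate} shows that (G1) removes at least $\varphi\Delta-I_p-O(\ell)$ items, and $\varphi-\lambda_q\ge\rho/2$.

Now let $p=b^k_j$ and $\mu=\mu^{k+1}_j$. Let $f_2$, $f_3$ and $f_5$ count the second-choice matches of the gates (G2), (G3) and (G5) with targets $\{p,\mu\}$, $\{p\}$ and $\{\mu\}$, respectively. Let $t'$ be the last time in $[s,t]$ at which $\mu$ is absent, with $t'=s$ if there is none. The items of $\mu$ that arrived before $t'$ have left through (G2) or (G5). After $t'$, the target of (G2) is available whenever $p$ is present. Hence, by Lemma \ref{lem:gate},
\begin{gather*}
f_2\ge\lambda_\mu(t'-s)-f_5+\varphi(t-t')-I_p-O(\ell),\\
f_5\le\varphi I_{c^{k+1}}+O(\ell),\qquad f_3\ge\varphi I_{c^{k+1}}-I_p-O(\ell).
\end{gather*}
Therefore $f_2+f_3\ge\lambda_\mu\Delta-2I_p-O(\ell)$. Since $\lambda_\mu-\lambda_p\ge\rho/2$, \eqref{eq:key} follows. Lemma \ref{lem:account}(ii) now gives (F3).

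Under either hypothesis of (F4), on all subintervals of almost all blocks,
\begin{equation}\label{eq:quiet}
I_p\ge\rho\Delta/4-O(\ell).
\end{equation}
For a control this follows from \eqref{eq:absent}. For a register or witness, Lemma \ref{lem:account}(ii) gives $Q_p=O(\ell)$, and we use \eqref{eq:key}.

Let $W$ be the number of tokens in the wires of the inverter $p\dashv r$. While $W>0$, the two gates of level $m$ have a second choice available, and so make no match of type $3\cdot g$. By \eqref{eq:gain}, \eqref{eq:sense}, \eqref{eq:quiet} and \eqref{eq:m}, the number of wire tokens that they remove is then
\[
\frac12\sum_{a\in\cA_m}u_a+O(1)=\Delta+2^mf+O(\ell)\ge2^m\varphi\sigma^3I_p-O(\ell)\ge(A+1)\Delta-O(\ell).
\]
Wire tokens arrive at rate $A$, and the fluid limit of $W$ is $0$. By Lemma \ref{lem:account}(ii), $W=O(\ell)$ throughout almost all blocks.

Each match of type $2\cdot\omega+\{r\}$ uses a token that was waiting at the start of the period considered, or that found its wire nonempty on arrival. Tokens of the first kind are negligible on the fluid scale. Those of the second kind arrive with intensity at most $\min(W,M)/L$. The fluid rate of these matches is therefore at most $O(\ell/L)+A\varepsilon$, which is less than $1$ for large $L$. This proves (F4).

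Only finitely many conditions have been imposed on $L$, and none depends on $B$. The proof of Theorem \ref{thm:rules} is complete. \qed

\section{Summary and Future Research}\label{sec:summary}

For pairwise matching, the existence of a stable greedy policy is decided by \textsc{Ncond}. We have shown that it becomes undecidable when groups of up to four items are allowed, even on a fixed hypergraph, and that the same is true of the stability of each individual greedy policy. Two questions remain open.

\paragraph{Groups of three.}
Our result does not cover hypergraphs in which all hyperedges have size at most $3$. Size $4$ is used in the inverters and in the gates (G2) and (G4). In those gates, two tokens are needed to stop the flow exactly, and a meter is needed to fix its value exactly.

\paragraph{Tractable classes.}
The hypergraph $H$ is very large. Exact criteria for greedy policies can exist only for restricted classes, such as the one solved in \cite{RM}. It would be useful to find broad structural conditions under which some greedy policy attains the cone of \cite{Ma,NB}.

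\appendix
\section{Proof of Proposition \ref{prop:relu}}\label{app}

The notation in this appendix is local, except for $U$, $w$ and the objects in the statement.

\subsection{A machine that stops from every configuration}

A \emph{stack machine} has finitely many states and finitely many stacks, each holding an infinite word over a finite alphabet. In one step it reads its state and the top symbols. It then either stops with a verdict (accept or reject), or changes state and replaces each top symbol by a finite word. We implement $U$ with two \emph{work stacks}. It never writes or erases the bottom marker $\bot$, and each of its steps lengthens a stack by at most one symbol.

We use the recursive idea of Hooper \cite{Ho} to define a machine $U_w$. Besides the work stacks, it has a call stack and two stacks $S_0$ and $S_1$. The \emph{height} of $S_a$ is its number of leading $1$'s, possibly infinite. The machine executes the following procedure $\mathrm{Run}(a)$, where $a\in\{0,1\}$ is stored in the state.
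\begin{enumerate}
\item Push $0$ on $S_{1-a}$ and $\bot$ on both work stacks. Push $w$, in one step, on the first work stack. Put $U$ in its initial state.
\item While the top of $S_a$ is $1$: pop $S_a$; call $\mathrm{Run}(1-a)$; push $1$ on $S_{1-a}$; perform one step of $U$. If $U$ halts, stop with its verdict.
\item While the top of $S_{1-a}$ is $1$: pop $S_{1-a}$; call $\mathrm{Run}(1-a)$; push $1$ on $S_a$; pop each work stack whose top is not $\bot$.
\item While some work stack has a top other than $\bot$, pop all such stacks, in one step.
\item Pop $S_{1-a}$ and both work stacks, and return.
\end{enumerate}
A call saves the return address and the state of $U$ on the call stack. A return restores them and replaces $a$ by $1-a$. If a symbol has no meaning for the current instruction, the machine rejects. The \emph{initial configuration} is line 1 of $\mathrm{Run}(0)$, with all stacks equal to $111\cdots$.

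\begin{lemma}\label{lem:hooper}
Suppose that $U$ halts on $w$.
\begin{itemize}
\item[(i)] From the initial configuration, $U_w$ stops with the verdict of $U$, and each execution of line 4 has at most $|w|$ iterations.
\item[(ii)] From no configuration does $U_w$ have an infinite run in which every execution of line 4 is finite.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U$ halt at its $T$th step. The height of a call of $\mathrm{Run}(a)$ is the height of $S_a$ when the call begins.

We show by induction that a call of height $n<T$ returns with all stacks restored. Line 2 makes calls of heights $0,\dots,n-1$ and performs $n$ steps of $U$. Line 3 makes calls of heights $n-1,\dots,0$ and restores $S_a$. It leaves at most $|w|$ symbols above each new marker $\bot$, and lines 4 and 5 remove what remains. It follows that a call of height $n\ge T$, including $n=\infty$, performs $T$ steps of $U$ and stops with its verdict. This proves (i).

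In a run as in (ii), every call therefore has height less than $T$ and returns with no effect. An iteration of line 2 raises the height of $S_{1-a}$ by one, an iteration of line 3 lowers it by one, and each makes a call. So these loops are finite as well. Hence the run makes infinitely many returns to addresses that were on the call stack at the start.

Suppose that the $j$th of these is a return from $\mathrm{Run}(a)$, and let $n_j$ be the height of $S_a$ at that moment. The procedure $\mathrm{Run}(1-a)$ resumes in line 2 or 3 by pushing a $1$. Before it returns, its line 3 transfers all leading $1$'s of $S_a$ to $S_{1-a}$. Thus $n_{j+1}\ge n_j+1$. If $n_j\ge1$, this transfer makes a call of height at least $n_j-1$, so $n_j\le T$. This is a contradiction.
\end{proof}

\subsection{The piecewise linear map}

Identify the alphabet with $\{0,\dots,D-1\}$ and let $\beta=3D$. As in \cite{SS}, encode a finite or infinite word by
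\[
\langle a_1a_2\cdots\rangle=\sum_i(3a_i+1)\beta^{-i}.
\]
An infinite word beginning with $a$ has its code in $J_a=[(3a+1)/\beta,(3a+2)/\beta]$. These intervals lie in $[0,1]$ and are at least $2/\beta$ apart. Replacing the top symbol $a$ by a word $v$ is the affine map
\[
\xi\mapsto\langle v\rangle+\beta^{-|v|}(\beta\xi-3a-1).
\]
We use one real variable for each stack, and one more, the \emph{timer}, whose only interval is $[0,1]$. Each iteration of line 4 adds $1/(2|w|+2)$ to the timer. Every other step resets it to $1/4$.

A \emph{situation} $\omega$ consists of a state $q_\omega$ and an interval $J_{\omega,l}$ for each variable $l$. It either has a verdict, or prescribes a next state and updates $\xi_l\mapsto\alpha_{\omega,l}\xi_l+\alpha'_{\omega,l}$. The coefficients are at most $\beta$ in absolute value.

A nonnegative vector $y$ has a coordinate $s_q$ for each state and a coordinate $x_l$ for each variable. Put $s=\sum_qs_q$, and define
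\begin{gather*}
\pi_\omega=\beta\Big(s-s_{q_\omega}+\sum_l\dist(x_l,sJ_{\omega,l})\Big),\qquad g_\omega=(s-\pi_\omega)^+,\\
h_{\omega,l}=\big(\alpha_{\omega,l}x_l+\alpha'_{\omega,l}s-3\beta\pi_\omega\big)^+ .
\end{gather*}
If $g_\omega>0$, then $s_{q_\omega}>s/2$ and $\dist(x_l/s,J_{\omega,l})<1/\beta$ for all $l$. So at most one $g_\omega$ is positive. Since $x_l\le s+\pi_\omega$, we also have $h_{\omega,l}\le2\beta g_\omega$.

Let $y^*$ encode the initial configuration, with $s=1$ and timer $1/4$. Define $F(y)$ as a sum over situations. A situation without a verdict contributes $g_\omega$ to the coordinate of its next state, and $h_{\omega,l}$ to $x_l$. An accepting situation contributes $2g_\omega y^*$. A rejecting situation contributes nothing.

The map $F$ has the form $F_B$. The first layer copies $y$ and computes $(x_l-s\max J)^+$ and $(s\min J-x_l)^+$ for all variables and intervals. The second computes the $g_\omega$ and $h_{\omega,l}$, and the third forms the sums. We pad the matrices with zeros to a common dimension $d$. This dimension does not depend on $w$. The entries are rational, computable from $w$, and bounded uniformly in $w$. For fixed $|w|$ they are affine in $\langle w\rangle$, which increases in the lexicographic order.

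If $U$ halts on $w$, then by Lemma \ref{lem:hooper}(i) the orbit of $y^*$ follows the run of $U_w$ from the initial configuration. At each step the timer is at most $3/4$, and $\pi_\omega=0$ for the current situation.

Suppose that $U$ accepts $w$, and let this run have $P$ steps. For $y$ near $y^*$, continuity gives $g_\omega(F^{P-1}(y))>1/2$ for the final, accepting situation $\omega$. All other contributions then vanish, so $F^P(y)=2g_\omega y^*$. Thus $F$ is regenerating.

Suppose that $U$ rejects $w$. Then the orbit of $y^*$ reaches $0$. Consider any orbit. If an accepting $g_\omega$ is ever positive along it, the next point is a multiple of $y^*$, and the orbit reaches $0$. Otherwise $s$ is nonincreasing along the orbit, and $x_l\le2\beta s$ after the first step. It remains to exclude that $s$ has a positive limit.

In that case, take a limit point of the orbit. By continuity, along its own orbit $s$ is constant and positive, and all accepting $g_\omega$ vanish. So at each step some situation without a verdict has $\pi_\omega=0$. The ratios $x_l/s$ then lie in the prescribed intervals and follow the affine updates exactly.

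To $\xi\in[0,1]$ associate a finite or infinite word, as follows: it is $a$ followed by the word of $\beta\xi-3a-1$ if $\xi\in J_a$, and it is empty if $\xi$ lies in no $J_a$. The updates act on these words as the machine acts on its stacks, and the words never become empty. Completing the finite ones arbitrarily, we obtain an infinite run of $U_w$. Every execution of line 4 in this run is finite, because the timer stays in $[0,1]$. This contradicts Lemma \ref{lem:hooper}(ii), so $F$ is vanishing. \qed

\begin{thebibliography}{99}

\bibitem{BK} Baeumer, B. and Kresin, C. (2026). Undecidability of stationarity for signed ReLU Hawkes processes. arXiv:2612.04766.

\bibitem{BBKT} Blondel, V. D., Bournez, O., Koiran, P. and Tsitsiklis, J. N. (2001). The stability of saturated linear dynamical systems is undecidable. \emph{J. Comput. System Sci.} \textbf{62} 442--462.

\bibitem{Dai} Dai, J. G. (1995). On positive Harris recurrence of multiclass queueing networks: a unified approach via fluid limit models. \emph{Ann. Appl. Probab.} \textbf{5} 49--77.

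\bibitem{Ga} Gamarnik, D. (2002). On deciding stability of constrained homogeneous random walks and queueing systems. \emph{Math. Oper. Res.} \textbf{27} 272--293.

\bibitem{GK} Gamarnik, D. and Katz, D. (2009). On deciding stability of multiclass queueing networks under buffer priority scheduling policies. \emph{Ann. Appl. Probab.} \textbf{19} 2008--2037.

\bibitem{GW} Gurvich, I. and Ward, A. (2014). On the dynamic control of matching queues. \emph{Stoch. Syst.} \textbf{4} 479--523.

\bibitem{Ho} Hooper, P. K. (1966). The undecidability of the Turing machine immortality problem. \emph{J. Symbolic Logic} \textbf{31} 219--234.

\bibitem{Maass} Maass, W. (1997). Fast sigmoidal networks via spiking neurons. \emph{Neural Comput.} \textbf{9} 279--304.

\bibitem{MM} Mairesse, J. and Moyal, P. (2016). Stability of the stochastic matching model. \emph{J. Appl. Probab.} \textbf{53} 1064--1077.

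\bibitem{Ma} Mathieu, F. (2026). Online stochastic matchings: stability on hypergraphs. arXiv:2607.18935.

\bibitem{MBM} Moyal, P., Bu\v{s}i\'c, A. and Mairesse, J. (2021). A product form for the general stochastic matching model. \emph{J. Appl. Probab.} \textbf{58} 449--468.

\bibitem{MP} Moyal, P. and Perry, O. (2017). On the instability of matching queues. \emph{Ann. Appl. Probab.} \textbf{27} 3385--3434. arXiv:1511.04282.

\bibitem{NB} Nguyen, D. D. and Bu\v{s}i\'c, A. (2026). Stability in stochastic hypergraph matching I: necessary and sufficient criteria. arXiv:2607.23778.

\bibitem{RM} Rahme, Y. and Moyal, P. (2021). A stochastic matching model on hypergraphs. \emph{Adv. in Appl. Probab.} \textbf{53} 951--980.

\bibitem{RS} Rybko, A. N. and Stolyar, A. L. (1992). Ergodicity of stochastic processes describing the operation of open queueing networks. \emph{Probl. Inf. Transm.} \textbf{28} 199--220.

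\bibitem{SS} Siegelmann, H. T. and Sontag, E. D. (1995). On the computational power of neural nets. \emph{J. Comput. System Sci.} \textbf{50} 132--150.

\bibitem{St} Stolyar, A. L. (1995). On the stability of multiclass queueing networks: a relaxed sufficient condition via limiting fluid processes. \emph{Markov Process. Related Fields} \textbf{1} 491--512.

\end{thebibliography}

\end{document}
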